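# Global $SU(3)_C\times SU(2)_L\times U(1)_Y$ linear sigma model beyond perturbation theory: sharp Ward–Takahashi inequalities, and decoupling of arbitrary heavy matter from symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward–Takahashi identities (WTI) fix the form of the effective Lagrangian of a spontaneously broken linear sigma model. Lynn and Starkman used them to remove relevant operators, to all loop orders, from a $CP$-conserving one-generation model with massive neutrinos and certain heavy singlets. Identities do not limit the size of the renormalized couplings that remain. We prove non-perturbative inequalities that do. In any local, unitary, Lorentz-invariant theory with the global symmetry, every hermitian operator $A$ localized within a radius $R$ obeys
$$|\langle\delta A\rangle|\le\sqrt2\,\pi FR\,\Delta A .$$
Here $\delta$ is the isospin variation, $\Delta A$ is the vacuum standard deviation, and $F$ is the Goldstone decay constant. The constant is optimal, and no other mass or coupling appears. $CP$ violation, massless neutrinos and any number of generations are allowed.

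We deduce that arbitrary heavy matter decouples from symmetry breaking. A narrow doublet that can be excited efficiently in a small region is split by at most an amount of order $F$, whatever its mass. For canonical fields, the isospin-breaking parts of the exact fermion and scalar propagators at Euclidean momentum $q$ are at most $24F/q^2$ and $c_*F/q^3$, with $c_*$ a pure number. States heavier than $M$ contribute only $O(F/M^2)$ and $O(F/M^3)$ to them, uniformly in all couplings.

## I. Introduction

In a spontaneously broken theory, a WTI equates the symmetry variation of a Green's function with the amplitude to emit a soft Nambu–Goldstone boson (NGB). Lynn and Starkman [1] extended B. W. Lee's tower of such identities [2] to the ungauged Standard Model (SM). They found that relevant operators feed only the NGB mass, which vanishes. The scalar potential is then $\lambda_\phi^2(\phi^\dagger\phi-\frac12\langle H\rangle^2)^2$, and $m_h^2=2\lambda_\phi^2\langle H\rangle^2$. This survives the addition of a heavy Majorana neutrino or a heavy $Z_2$-odd scalar, in agreement with the perturbative decoupling theorem [3]. Their proof requires $CP$ conservation, massive fermions, and vanishing expectation values for the new scalars. Its gauged extensions [4] are also perturbative and $CP$-conserving.

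An identity cannot exclude $\lambda_\phi^2\sim M^2/\langle H\rangle^2$, which would return a heavy scale $M$ to the Higgs mass. Nor can it exclude heavy particles whose masses or splittings come from symmetry breaking. These possibilities are usually limited by tree-level unitarity, for the Higgs boson [5], for chiral fermions [6] and for general non-decoupling matter [7]. Such arguments locate the failure of perturbation theory, but do not say what happens beyond it. Lattice bounds [8] concern particular models.

Here we bound symmetry breaking without any expansion. **The residue $F^2$ of the Goldstone pole in the current limits the isospin breaking of every local Green's function.** The rest of the current's spectral function, which contains all the heavy states, drops out exactly.

Our method belongs to the axiomatic treatment of the Goldstone theorem [9]. Estimates of the same shape as our Theorem 1, with an unspecified constant, are the starting point of Buchholz, Doplicher, Longo and Roberts [10]. That the mass decomposition respects locality is classical [11], as are the energy bounds we use for canonical scalars [12]. Symmetry restoration in small balls has been computed in free Goldstone theories [13], and the Fisher information of a whole system has been related to its NGBs [14]. To our knowledge, the sharp theory-independent constant and its consequences for propagators and heavy particles are new.

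The paper is organized as follows.

Section II states the inequalities and applies them to the Higgs doublet.

Section III treats heavy matter beyond the SM (BSM).

Section IV summarizes the results and their limits.

Appendices A and B prove Theorems 1 and 2.

## II. Ward–Takahashi inequalities in the Goldstone mode

### A. Postulates

**1) The theory obeys the Wightman axioms** [15], with vacuum $\Omega$ and energy-momentum $P^\mu$. It may be any local completion of the sigma model. If color is gauged, we consider color-singlet operators only.

Let
$$\mathcal O_R=\{|t|+|\vec x|<R\},\qquad \mathcal O_R'=\{|\vec x|>R+|t|\}$$
be a double cone and its spacelike complement. An operator in $\mathcal O_R$ is a polynomial in fields smeared there, or a bounded operator localized there whose isospin variation is defined.

**2) $SU(2)_L$ is generated by a conserved local current.** For a unit vector $\vec n$, put $J^\mu=2\vec n\cdot\vec J_L^\mu$. The corresponding hermitian matrix on a multiplet is $\tau=2\vec n\cdot\vec T$. Define
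$$Q=\int d^4x\,\alpha(t)\chi(\vec x)J^0(x).\tag{1}$$
The functions $\alpha$ and $\chi$ are real, smooth and compactly supported. We take $\alpha\ge0$, with unit integral and support in $|t|<\epsilon$, and $\chi=1$ for $|\vec x|\le R+\epsilon$.

For $A$ in $\mathcal O_R$, the variation $\delta A=i[Q,A]$ does not depend on these choices [9]. We use only the WTI
$$\langle\delta A\rangle=i\big(\langle Q\Omega|A\Omega\rangle-\langle A^\dagger\Omega|Q\Omega\rangle\big),\tag{2}$$
and locality in the form
$$\langle J(h)\Omega|A\Omega\rangle=\langle A^\dagger\Omega|J(h)\Omega\rangle .\tag{3}$$
Here $J(h)=\int h_\mu J^\mu$, with $h_\mu$ real and compactly supported in $\mathcal O_R'$.

**3) The decay constant is defined by the current.** Let $\Pi_0$ project onto $P^2=0$. Covariance gives $\langle J^\mu\rangle=0$. Together with conservation, it makes the massless part of $\langle J^\mu J^\nu\rangle$ proportional to $k^\mu k^\nu$. Thus
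$$\|\Pi_0J^0(f)\Omega\|^2=F^2\int\frac{d^3k}{(2\pi)^3}\,\frac{|\vec k|}{2}\,\big|\hat f(|\vec k|,\vec k)\big|^2 .\tag{4}$$
If $F$ depends on $\vec n$, we use its largest value. In the model of [1], $F$ is the renormalized $\langle H\rangle\simeq246$ GeV.

### B. Exact pion-pole dominance and the sharp inequality

**Theorem 1.** *Let $A$ be an operator in $\mathcal O_R$, or in a translate of it, and put $A_c=A-\langle A\rangle$. Then (2) holds with $Q\Omega$ replaced by $\Pi_0Q\Omega$, and*
$$|\langle\delta A\rangle|\le\frac{\pi FR}{\sqrt2}\big(\|A_c\Omega\|+\|A_c^\dagger\Omega\|\big).\tag{5}$$
*For hermitian $A$ this reads $|\langle\delta A\rangle|\le\sqrt2\,\pi FR\,\Delta A$. No smaller constant is valid in all theories.*

The proof is in Appendix A. We make four observations.

- Pion-pole dominance is exact even in the presence of massless fermions. No surface integral has to be discarded.
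- We use the conserved $SU(2)_L$ current itself. The split into vector and axial parts, which required $CP$ in [1], is not needed.
- $A$ may be any product of scalar, fermion or composite fields, so (5) bounds the whole tower of WTI. For $F=0$ it reduces to the Goldstone theorem.
- The supremum of $\langle\delta A\rangle^2/(\Delta A)^2$ over hermitian $A$ is the quantum Fisher information of the vacuum in a ball. It is therefore at most $2\pi^2F^2R^2$. In this sense isospin is restored at distances below $1/F$.

### C. Exact propagators

Collect left-handed Weyl fields $\psi_i$ and their conjugates $i\sigma_2\psi_i^\dagger$ into a multiplet $\Psi_A$. We call them **canonical** if the sharp-time fields $\Psi(t,u)=\int d^3x\,u^\dagger\Psi$ exist and obey $\{\Psi(t,u),\Psi(t,u)^\dagger\}=\|u\|_2^2$. Suppressing a unit spin matrix, define
$$C(t)=\int d^3x\,\langle\{\Psi(t,\vec x),\Psi^\dagger(0)\}\rangle=\int e^{-iEt}d\rho(E),\qquad S(E)=\int\frac{d\rho(E')}{E-E'} .\tag{6}$$
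The Källén–Lehmann measure $\rho$ is a positive matrix measure of total weight $1$, in the variable $E=\pm\sqrt s$. The matrix $S$ is the exact propagator at zero spatial momentum, including all Dirac and Majorana mixings.

For a multiplet of real scalars $\varphi_A$, write the connected Euclidean propagator as
$$\Delta(q^2)=\int_{E\ge0}\frac{d\rho(E)}{E^2+q^2}.\tag{7}$$
Put $\dot\varphi(t,u)=\int d^3x\,u\cdot\partial_t\varphi$. We call the scalars **canonical** if $\rho$ has total weight $1$ and, for all real test functions $u$,
$$P^0+\dot\varphi(0,u)+\tfrac12\|u\|_2^2\ge0 .\tag{8}$$
The left side equals $e^{-i\varphi(0,u)}P^0e^{i\varphi(0,u)}$ under canonical quantization with non-derivative interactions. Canonical quantization with finite wavefunction renormalization is also assumed in [1].

To cover non-canonical scalars as well, fix a smooth even $G\ge0$ with unit integral and support in $(-\frac12,\frac12)$. Define
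$$B(t,u)=\int dt'\,M\,G\big(M(t'-t)\big)\,\dot\varphi(t',u),\qquad K(M)=\sup_{t,u,u'}\frac{\|[B(t,u),B(0,u')]\Omega\|}{M\|u\|_2\|u'\|_2}.\tag{9}$$
The quantity $K(M)$ is determined by the four-point function at the scale $M$.

Finally, put $\rho(f)=\int f\,d\rho$ and $\|f\|_M=\sum_{j=0}^2M^j\sup|f^{(j)}|$. Matrix norms are operator norms. The letters $c$ and $c_*$ denote pure numbers, the same for all theories, and $c$ may change from line to line.

**Theorem 2.**

*(a) For canonical fermions, and $\operatorname{Im}E>0$,*
$$\|[\tau,C(t)]\|\le24F|t|,\qquad\|[\tau,S(E)]\|\le\frac{24F}{(\operatorname{Im}E)^2}.\tag{10}$$

*(b) Let $f$ be smooth and supported in $M/2\le|E|\le2M$. For canonical fermions or canonical scalars,*
$$\|[\tau,\rho(f)]\|\le c\,\frac FM\,\|f\|_M .\tag{11}$$
*For arbitrary scalars, (11) holds with an extra factor $K(M)$ on the right.*

*(c) For canonical scalars,*
$$\|[\tau,\Delta(q^2)]\|\le\frac{c_*F}{q^3}.\tag{12}$$

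The proof is in Appendix B. The constants are independent of the number of fields and of all their masses and couplings.

### D. The scalar-sector inverse propagator contains no heavy scale

Take $(H,\vec\pi)$ canonical, and let $\Delta$ be their $4\times4$ propagator matrix. It includes $CP$-violating $H$–$\pi_3$ mixing. Let $Z>0$ be the residue of the massless pole of $\pi_3$; this is the wavefunction renormalization $Z_\phi$ of [1]. The renormalized one-scalar-irreducible two-point function is $\Gamma=Z\Delta^{-1}$.

Up to a sign, every unit vector $e\in\mathbb R^4$ is obtained from the $\pi_3$ direction by a rotation $e^{i\theta\tau}$ with $|\theta|\le\pi/2$. Integrating (12) over $\theta$, and using $\Delta_{\pi_3\pi_3}\ge Z/q^2$, gives
$$\frac Z{q^2}-\frac{\pi c_*F}{2q^3}\le e^T\Delta(q^2)\,e\le\frac1{q^2}.$$
The left side is at least $Z/2q^2$ when $q\ge q_0\equiv\pi c_*F/Z$. Since $\Delta$ decreases with $q$, we obtain, for all $q>0$,
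$$Zq^2\le\Gamma(q^2)\le2\max(q^2,q_0^2).\tag{13}$$

**No entry of $\Gamma$ can contain a relevant operator larger than $2q_0^2$.** Ultraviolet physics enters only through the dimensionless $Z$. Defining $m_h^2=2\lambda_\phi^2F^2$ as the value of $\Gamma_{HH}$ at any $q\le q_0$ gives
$$\lambda_\phi^2\le\pi^2c_*^2/Z^2 .$$
This bounds the coupling that the identities of [1] leave free.

## III. The Goldstone pole forces heavy BSM matter to decouple from symmetry breaking

### A. Criteria, and the contribution of heavy states

The enlarged theory need only obey the postulates of Sec. II A. The new matter may violate $CP$, carry any isospin, be strongly coupled, or acquire expectation values. Any such expectation values are counted in $F$.

Choose a smooth $\vartheta\ge0$, supported in $[\frac12,2]$, with $\sum_{j\in\mathbb Z}\vartheta(2^{-j}x)=1$ for $x>0$. The function $\Theta(x)=\sum_{j\ge0}\vartheta(2^{-j}x)$ vanishes for $x\le\frac12$ and equals $1$ for $x\ge1$. The contributions of heavy states to the propagators are
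$$\Delta^>(q^2)=\int\frac{\Theta(E/M)\,d\rho}{E^2+q^2},\qquad S^>(iq)=\int\frac{\Theta(|E|/M)\,d\rho}{iq-E}.$$

**Corollary.** *For canonical fields, all $M>0$ and all real $q$,*
$$\|[\tau,\Delta^>]\|\le\frac{cF}{M^3},\qquad\|[\tau,S^>]\|\le\frac{cF}{M^2}.\tag{14}$$

*Proof.* Apply (11) at the scale $M_j=2^jM$ to the $j$th term of $\Theta$. The integrand has norm $\|\cdot\|_{M_j}$ at most $cM_j^{-2}$ for scalars and $cM_j^{-1}$ for fermions, uniformly in $q$. Sum over $j\ge0$. ∎

Positivity alone gives $\|\Delta^>\|\le4/M^2$ and $\|S^>\|\le2/M$. **Isospin breaking by heavy states thus costs an additional factor $F/M$, at any coupling strength.** This is the suppression that perturbation theory attributes to an insertion of the Higgs expectation value.

### B. Heavy multiplets, elementary or composite

The next result needs no canonical postulate. Let operators $O_A$ in $\mathcal O_r$, of any spin, form an isospin multiplet. Write $O(e)=\sum_Ae_AO_A$, so that $\delta O(e)=iO(\tau e)$, and let $O(e,t)$ be its time translate. Define
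$$e^\dagger D(t)e'=\langle O(e,t)^\dagger O(e')\rangle .$$
The diagonal entry $D_{AA}(t)=\int e^{-iEt}d\mu_A(E)$ encodes the energy distribution $\mu_A$ of the state $O_A\Omega$.

**Theorem 3.** *Suppose that $N$ bounds both $\|O(e,t)^\dagger O(e')\Omega\|$ and $\|O(e')^\dagger O(e,t)\Omega\|$. Then*
$$\big|e^\dagger[\tau,D(t)]e'\big|\le\sqrt2\,\pi FN\big(r+\tfrac12|t|\big).\tag{15}$$
*For bounded operators one may take $N=\|O(e)\|\,\|O(e')\|$.*

*Proof.* The operator $A=O(e,t)^\dagger O(e')$ lies in the double cone of radius $r+|t|/2$ centered at $(t/2,\vec0)$. It obeys $\langle\delta A\rangle=-ie^\dagger[\tau,D(t)]e'$. Apply (5). ∎

For a doublet with $\|O_1\|,\|O_2\|\le1$, the choice $\tau=\sigma_1$ gives
$$|D_{11}(t)-D_{22}(t)|\le\sqrt2\,\pi F\big(r+\tfrac12|t|\big).\tag{16}$$
Suppose that $\mu_1$ has weight at least $z$ within a distance $w$ of an energy $M_1$. The number $z$ measures how efficiently the particle or resonance can be created within the radius $r$. Two consequences follow.

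**1) The isospin partner exists.** For every $d>w$,
$$\mu_2\big([M_1-d,M_1+d]\big)\ge z\Big(1-\frac{\pi^2w^2}{2d^2}\Big)-\sqrt2\,\pi F\Big(r+\frac\pi{2d}\Big).\tag{17}$$

To prove this, let $b$ be the autocorrelation of $\sqrt2\cos\pi x$ restricted to $|x|\le\frac12$. Then $0\le b\le1$, and $b$ vanishes outside $[-1,1]$. It is the Fourier transform of a probability density with second moment $\pi^2$. Hence $b(x)\ge1-\pi^2x^2/2$, and that density has first absolute moment at most $\pi$. Integrating (16) against the Fourier transform of $b((E-M_1)/d)$ gives (17).

**2) The splitting is of order $F$.** Suppose also that $\mu_2$ has weight at least $z$ within $w$ of $M_2$. Then
$$|M_1-M_2|\le\frac{\pi^2F/2\sqrt2+\pi w}{2z-1-\pi Fr/\sqrt2},\tag{18}$$
whenever the denominator is positive.

Indeed, let $z_i\ge z$ be the actual weights. Each $\mu_i$ has total weight at most $1$, so
$$|D_{ii}(t)-z_ie^{-iM_it}|\le w|t|+1-z_i .$$
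At $t=\pi/|M_1-M_2|$ the two phases are opposite, and $|D_{11}-D_{22}|\ge2(2z-1)-2wt$. Comparison with (16) gives (18).

**The heavy mass itself does not appear in (18).** For $r\ll1/F$ and $w\ll F$, the bound becomes $0.86\ \mathrm{TeV}/(2z-1)$.

### C. See-saw neutrinos and chiral fermions

Consider any number of generations, with singlet neutrinos $N$, arbitrary Majorana masses and complex Yukawa matrices. Take the fields canonical. For $\tau=2T_3$, the doublet–singlet block of $[\tau,X]$ is $\pm X_{\nu N}$. Equation (11) therefore gives
$$\|\rho_{\nu N}(f)\|\le c\,\frac FM\,\|f\|_M .\tag{19}$$
Active–sterile mixing at the mass $M$ is $O(F/M)$ for all Yukawa couplings. The light neutrinos may be exactly massless, a case that [1] had to exclude.

Now let a stable Dirac fermion of mass $m$ appear in both a doublet component $\psi_L$ and a singlet $\psi_R$, with pole residues $z_L,z_R\ge z>\frac12$. Up to a phase, its poles contribute $\sqrt{z_Lz_R}\,\sin mt$ to $C_{LR}(t)$. By positivity, all other states contribute at most $\sqrt{(1-z_L)(1-z_R)}$ in modulus. Setting $t=\pi/2m$ in (10) gives
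$$m\le\frac{12\pi F}{2z-1}.\tag{20}$$
This is numerically weaker than the tree-level estimate [6], but it does not assume weak coupling.

A condition on $z$ is necessary. A vector-like doublet and singlet with the same large mass, mixed by a small Yukawa coupling, have $z_L=z_R=\frac12$ at tree level.

Without canonical fields, (15) at $t=0$ still gives
$$|\langle O_L\Omega|O_R\Omega\rangle|\le\sqrt2\,\pi Fr$$
for a doublet component and a singlet of norm at most $1$. The states they create can overlap appreciably only if $r\gtrsim1/F$. This agrees with the picture of a very heavy chiral fermion as an extended soliton [16].

### D. A singlet scalar without $Z_2$ symmetry

Add a canonical real singlet $\sigma$ of mass $M$, with any expectation value and with the coupling $\mu\,\sigma\phi^\dagger\phi$ that was forbidden in [1]. Equations (13) and (14) continue to hold. The $(\sigma,\pi_3)$ entry of (12), with $\tau=2T_3$, bounds the Higgs–singlet mixing:
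$$|\Delta_{\sigma H}(q^2)|\le c_*F/q^3 .\tag{21}$$

At tree level, and for $q\gg m_h$, one has $|\Delta_{\sigma H}|\simeq\mu F/[q^2(q^2+M^2)]$. For $\mu$ proportional to $M$ and $q\sim M$, this scales exactly as (21). The single power of $F/M$ in our bounds is therefore already present at weak coupling.

## IV. Conclusion: heavy matter cannot break isospin by more than the Goldstone pole allows

The WTI of the global model imply the sharp inequality (5), in which $F$ is the only scale. It bounds isospin breaking in scalar and fermion Green's functions alike, non-perturbatively, with no restriction on $CP$, on neutrino masses, or on the representations and expectation values of heavy fields.

The result has three limits.

- It assumes a local, unitary continuum theory in which $SU(2)_L$ is global. We do not construct such a theory or treat the gauged electroweak group.
- The universal constants of Theorem 2 use the canonical postulates. These are restrictive: with additional irreducibility and regularity assumptions they force free fields [17]. Theorems 1 and 3, and the form of (11) containing $K(M)$, do not use them.
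- We bound symmetry-breaking effects at a given $F$. Isospin-invariant effects of heavy matter, such as its contribution to $Z$, can remain, and nothing here explains why $F\ll M$.

## Appendix A: Proof of the Ward–Takahashi inequality

Let $\mathcal R$ be the closed **real** linear span of the vectors $J(h)\Omega$, with $h$ real and compactly supported in $\mathcal O_R'$. By (3) and continuity,
$$\langle\xi|A\Omega\rangle=\langle A^\dagger\Omega|\xi\rangle\qquad\text{for all }\xi\in\mathcal R.\tag{A1}$$
Vectors in $\mathcal R$ may therefore be subtracted from $Q\Omega$ in (2).

**1) Every bounded real Borel function of $P^2$ preserves $\mathcal R$.** This is a form of the classical result [11], which we prove directly.

The wedges $\{\hat m\cdot\vec x>R+|t|\}$, with $\hat m$ a unit vector, cover $\mathcal O_R'$. By a partition of unity, it suffices to treat the real subspace $\mathcal R_1$ generated by one wedge, say $x^1>R+|t|$.

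This subspace is invariant under $e^{iP\cdot a}$ whenever $a^1\ge|a^0|$. It is hence invariant under integrals of these operators with real integrable weights. A Gaussian average over transverse translations shows that $Y=e^{-P_\perp^2}$ preserves $\mathcal R_1$, in any fixed unit of mass.

Next put $P_\pm=P^0\pm P^1$, $a^0=x-y$ and $a^1=x+y$, with $x,y\ge0$. The Laplace transform of the Bessel function $J_0$ gives, for $\eta>0$,
$$\int_0^\infty\!\!\int_0^\infty dx\,dy\;J_0(2\sqrt{xy})\,e^{-\eta(x+y)}e^{iP\cdot a}=\frac1{1+(\eta-iP_-)(\eta+iP_+)} .\tag{A2}$$
The spectrum condition gives $P_+P_-\ge0$, so the denominator has real part at least $1$. As $\eta\to0$, (A2) converges strongly to $X=(1+P_+P_-)^{-1}$. Thus $X$ also preserves $\mathcal R_1$.

Real polynomials in $X$ and $Y$ preserve $\mathcal R_1$, and this property survives bounded pointwise limits. It therefore holds for all bounded real Borel functions of $X$ and $Y$. These include the functions of $P^2=P_+P_--P_\perp^2$.

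**2) The massive part of $Q\Omega$ lies in $\mathcal R$.** We have $P^2J^0(f)\Omega=-J^0(\Box f)\Omega$. Current conservation gives $J^0(\ddot\alpha\chi)=-J^i(\dot\alpha\,\partial_i\chi)$. Hence
$$P^2Q\Omega=\big[J^0(\alpha\nabla^2\chi)+J^i(\dot\alpha\,\partial_i\chi)\big]\Omega .\tag{A3}$$
Both test functions are supported in $\mathcal O_R'$, so this vector lies in $\mathcal R$.

By step 1, so does $(P^2+\kappa^2)^{-1}P^2Q\Omega$ for every $\kappa>0$. Letting $\kappa\to0$ gives $(1-\Pi_0)Q\Omega\in\mathcal R$. Equation (A1) then proves exact pole dominance:
$$\langle\delta A\rangle=i\big(\langle\Pi_0Q\Omega|A_c\Omega\rangle-\langle A_c^\dagger\Omega|\Pi_0Q\Omega\rangle\big).\tag{A4}$$
We could replace $A$ by $A_c$ because $\Pi_0Q\Omega$ is orthogonal to $\Omega$.

**3) We optimize the profile $\chi$.** Since $|\hat\alpha|\le1$, Eq. (4) gives
$$\|\Pi_0Q\Omega\|^2\le\tfrac12F^2\,\mathcal E(\chi),\qquad\mathcal E(\chi)=\int\frac{d^3k}{(2\pi)^3}\,|\vec k|\,|\hat\chi|^2 .$$
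Take $\hat\chi_R(k)=2\pi^2R\,J_1(kR)/k^2$. The Weber–Schafheitlin integral ([18], 6.693.1) gives, with $r=|\vec x|$,
$$\chi_R=\frac Rr\int_0^\infty\frac{dk}k\,J_1(kR)\sin kr=\begin{cases}1,&r\le R,\\[2pt]1-\sqrt{1-R^2/r^2},&r\ge R.\end{cases}$$
Its norm is
$$\mathcal E(\chi_R)=2\pi^2R^2\int_0^\infty\frac{dk}k\,J_1(kR)^2=\pi^2R^2 .\tag{A5}$$

To obtain an admissible $\chi$, start from $\chi_{R'}$ with $R'>R$. Convolve it with a non-negative mollifier of radius less than $(R'-R)/2$, which does not increase $\mathcal E$. Then cut it off smoothly at a large radius $L$.

The discarded tail $\zeta$ falls as $r^{-2}$, so $\mathcal E(\zeta)\le\|\zeta\|_2\|\nabla\zeta\|_2=O(L^{-2})$. The resulting profile is admissible in (1) for $\epsilon<(R'-R)/2$. Letting $L\to\infty$ and $R'\to R$, we find
$$\inf_{\alpha,\chi}\|\Pi_0Q\Omega\|\le\frac{\pi FR}{\sqrt2}.$$
The Cauchy–Schwarz inequality applied to (A4) now gives (5).

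**4) The constant is optimal.** Take a free massless doublet with $\langle H\rangle=F$, and $\tau=2T_3$. Let $A=\pi_3(0,u)$, where $u=(R^2-r^2)^{-1/2}$ inside the ball and $u=0$ outside.

Then $\hat u=|\vec k|\hat\chi_R$ and $\int u=\pi^2R^2$. Hence
$$|\langle\delta A\rangle|=F\pi^2R^2,\qquad(\Delta A)^2=\tfrac12\mathcal E(\chi_R)=\tfrac12\pi^2R^2 .$$
This is equality in (5). Smooth test functions in slightly larger double cones approach it. ∎

## Appendix B: Proof of the propagator bounds

**1) Fermions.** The anticommutation relation implies $\|\Psi(t,u)\|\le\|u\|_2$. Sharp-time fields are thus strong limits of uniformly bounded smeared fields, and Theorem 1 applies to their products.

Let $a$ and $b$ be two such fields with unit-norm test functions, at any two times. Then
$$0\le\{a\pm b,(a\pm b)^\dagger\}=2\pm\big(\{a,b^\dagger\}+\{b,a^\dagger\}\big).$$
So the hermitian part of $\{a,b^\dagger\}$ has norm at most $1$. The same holds after multiplying $a$ by any phase.

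Fix $t\neq0$. Let $u$ and $u'$ be the indicator functions of concentric balls of radii $\frac52|t|$ and $\frac32|t|$. For unit flavor vectors $e,e'$ and a fixed spin state, put
$$A=\{\Psi(t,ue),\Psi(0,u'e')^\dagger\}.$$
The function $u$ equals $1$ at every point that is causally connected to the support of $u'$. Locality therefore gives
$$\langle A\rangle=\Big(\int u'\Big)\,e^\dagger C(t)e',\qquad|\langle\delta A\rangle|=\Big(\int u'\Big)\,\big|e^\dagger[\tau,C(t)]e'\big| .$$

The operator $A$ lies in the closed double cone of radius $\frac52|t|$ centered at $(t,\vec0)$. Choose the phase of $e$ so that $\langle\delta A\rangle$ is real, and apply Theorem 1 to the hermitian part of $A$. Since $\|u\|_2\|u'\|_2/\int u'=(5/3)^{3/2}$,
$$\|[\tau,C(t)]\|\le\sqrt2\,\pi\cdot\tfrac52\big(\tfrac53\big)^{3/2}F|t|<24F|t| .$$
The bound on $S$ follows from $S(E)=-i\int_0^\infty e^{iEt}C(t)\,dt$.

Now let $f$ be as in Theorem 2(b), and write $f(E)=\int\tilde f(t)e^{-iEt}dt$. Cauchy–Schwarz with the weight $(1+M|t|)^{-1}$, followed by Plancherel's theorem, gives
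$$\int(1+M|t|)\,|\tilde f(t)|\,dt\le c\|f\|_M .\tag{B1}$$
Together with (10), this proves (11) for fermions.

**2) Arbitrary scalars.** Put $\ell=|t|+1/M$. Choose fixed smooth profiles, scaled with $\ell$, as follows:

- $u'\ge0$ is supported in $|\vec x|\le\ell$;
- $u$ equals $1$ for $|\vec x|\le2\ell$ and vanishes for $|\vec x|\ge3\ell$.

Then $\|u\|_2\|u'\|_2/\int u'$ is a pure number.

For real unit vectors $e,e'$, the operator $A=i[B(t,ue),B(0,u'e')]$ is hermitian and lies in $\mathcal O_{4\ell}$. Locality and the Källén–Lehmann representation give
$$\langle A\rangle=M\Big(\int u'\Big)\,e^TW(t)e',\qquad W(t)=\int d\rho(E)\,\frac EM\,\hat G(E/M)^2\sin Et .$$
By (9), $\Delta A\le MK(M)\|u\|_2\|u'\|_2$. Theorem 1 therefore yields
$$\|[\tau,W(t)]\|\le cK(M)F\,\big(|t|+1/M\big).\tag{B2}$$

For $|x|\le2$ we have $\hat G(x)\ge\cos1>0$. So $f(E)/[(E/M)\hat G(E/M)^2]$ is smooth on $E>0$, with norm at most $c\|f\|_M$. Extend it as an odd function of $E$, and write it as $\int\lambda(t)\sin Et\,dt$. Then
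$$\rho(f)=\int\lambda(t)W(t)\,dt ,$$
and $\lambda$ obeys (B1). Inserting (B2) proves (11) with the factor $K(M)$.

**3) Canonical scalars have bounded $K(M)$.** We follow the energy-bound method of [12]. Put $\mathcal N=1+P^0/M$ and $\|\xi\|_{(j)}=\|\mathcal N^{j/2}\xi\|$.

In (8), rescale $u$ by $\pm\sqrt{2M}/\|u\|_2$. This bounds the hermitian form $\dot\varphi(t,u)$ on the Wightman domain:
$$|\langle\xi|\dot\varphi(t,u)|\xi'\rangle|\le\sqrt{M/2}\;\|u\|_2\,\|\xi\|_{(1)}\|\xi'\|_{(1)} .$$
For $B_g=\int dt\,g(t)\dot\varphi(t,u)$, it follows that
$$\|B_g\xi\|_{(-1)}\le\sqrt{M/2}\;\|u\|_2\,\|g\|_1\,\|\xi\|_{(1)} .\tag{B3}$$

Let $g$ be any translate of $MG(Mt)$, and put $n=1+2\|G'\|_1+\|G''\|_1$. Using $[P^0,B_g]=iB_{\dot g}$ and (B3), we obtain
$$\|B_g\xi\|\le\|\mathcal NB_g\xi\|_{(-1)}\le n\sqrt{M/2}\;\|u\|_2\,\|\xi\|_{(3)},$$
$$\|B_g\Omega\|_{(3)}=\|\mathcal N^2B_g\Omega\|_{(-1)}\le n\sqrt{M/2}\;\|u\|_2 .$$
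Combining these gives
$$\|B(t,u)B(t',u')\Omega\|\le\tfrac12n^2M\|u\|_2\|u'\|_2$$
for all $t$ and $t'$. Hence $K(M)\le n^2$, which completes the proof of (11).

**4) The scalar propagator.** Since $\rho$ has total weight $1$,
$$q^2\Delta(q^2)=1-\rho(f),\qquad f(E)=\frac{E^2}{E^2+q^2}.$$
Because $f(0)=0$, we may write $f=\sum_{j\in\mathbb Z}f_j$, with $f_j=f\,\vartheta(E/M_j)$ and $M_j=2^jq$. These pieces obey $\|f_j\|_{M_j}\le c\min(1,4^j)$. Equation (11) gives
$$q^2\,\|[\tau,\Delta(q^2)]\|\le\frac{cF}q\sum_{j\in\mathbb Z}2^{-j}\min(1,4^j)=\frac{3cF}q .$$
This is (12). ∎
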